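\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\hF}{\widehat F}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
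\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[$J$-equation and singular graded objects]{$J$-equation on holomorphic vector bundles with singular graded objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C07; Secondary 53C55, 14J60}
\keywords{$J$-equation, vector bundle Monge--Amp\`ere equation, Gieseker stability, instanton}

\begin{document}

\begin{abstract}
We solve the $J$-equation on $E\otimes L^k$, $k\gg0$, for a class of Mumford semistable bundles $E$ over K\"ahler surfaces whose graded object is not locally free. The numerical condition that we find is strictly weaker than asymptotic $J$-stability: each singular point contributes $\sqrt3$ where stability predicts $2$. In rank $2$ we prove that this condition is also necessary. Hence the expected equivalence between solvability and asymptotic $J$-stability is false. The same proof gives Gieseker unstable bundles that carry almost Hermitian--Einstein metrics for all large $k$.
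\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be a holomorphic vector bundle of rank $r$ over a compact K\"ahler surface $(X,\omega)$, with $\ch_2(E)>0$ and $[\omega]\cdot\ch_1(E)>0$. The {\it $J$-equation} for a Hermitian metric $h$ on $E$ is
\begin{equation}\label{J}
cF_h^2-\omega\wedge F_h=0,\qquad c=\frac{[\omega]\cdot\ch_1(E)}{2\ch_2(E)}.
\end{equation}
For line bundles it goes back to Donaldson \cite{Don99} and Chen \cite{Che00}. Takahashi \cite{Tak21} introduced it in higher rank as the small volume limit of the deformed Hermitian--Yang--Mills (dHYM) equation. The basic problem is to find the analogue of the Kobayashi--Hitchin correspondence \cite{Don85,UY86}.

We work mainly in the asymptotic setting of \cite{Tak21}. Fix an ample line bundle $L$ and a K\"ahler form $\chi\in c_1(L)$ that solves the $J$-equation on $L$. Then
\[
\eta:=2([\omega]\cdot c_1(L))\chi-c_1(L)^2\omega
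\]
is a K\"ahler form, and Mumford slopes $\mu$ will be taken with respect to it. For a coherent sheaf $\cS$ of positive rank put
\[
\varphi_k(\cS):=\frac{\ch_2(\cS\otimes L^k)}{[\omega]\cdot\ch_1(\cS\otimes L^k)}.
\]
The bundle $E$ is {\it asymptotically $J$-semistable} if every nonzero subsheaf $\cS$ satisfies $\varphi_k(\cS)\leq\varphi_k(E)$ for $k\gg0$. It is {\it asymptotically $J$-stable} if in addition the inequality is strict whenever $\rank\cS<r$. Both conditions imply Mumford semistability. A Mumford semistable bundle is {\it sufficiently smooth} if the graded object $\Gr(E)$ of a Jordan--H\"older filtration is locally free.

Takahashi \cite[Theorem 1.4 (3)]{Tak21} proved that $E\otimes L^k$ has a $J$-positive solution of \eqref{J} for all large $k$ if $E$ is asymptotically $J$-stable and sufficiently smooth and $\Gr(E)$ has at most two components. He also proved the stability inequality for subbundles when the solutions are uniformly bounded, and he expected the auxiliary hypotheses to be removable in both directions. In this paper we study what happens without sufficient smoothness.

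\subsection{Main results}
Consider an exact sequence
\begin{equation}\label{seq}
0\to V_1\to E\to V_2\to\cT\to0,
\end{equation}
where $V_1,V_2$ are vector bundles of positive rank and $\cT$ is a sheaf of finite length $\ell$. Define
\begin{equation}\label{deltak}
\delta_k:=2\ell+4\big([\omega]\cdot\ch_1(V_1\otimes L^k)\big)\big(\varphi_k(E)-\varphi_k(V_1)\big).
\end{equation}
This is a rational function of $k$, and it has a finite limit $\delta$ when $\mu(V_1)=\mu(V_2)$. The stability inequality $\varphi_k(V_1)\leq\varphi_k(E)$ says that $\delta_k\geq2\ell$. Our first result shows that less is needed for existence. The positivity notions are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{A}
Suppose that in \eqref{seq} the bundles $V_1,V_2$ are Mumford stable of the same slope, and that $\cT$ is the structure sheaf of $\ell\geq1$ distinct points. If
\[
\delta>\sqrt3\,\ell,
\]
then $E\otimes L^k$ admits a $J$-Griffiths positive solution of \eqref{J} for all sufficiently large $k$. If $r=2$, this solution is $J$-positive.
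\end{thm}

None of these bundles is sufficiently smooth, and the theorem applies to all those that are asymptotically $J$-semistable. The curvature of the solutions concentrates at the $\ell$ points.

In rank $2$ the constant $\sqrt3$ is optimal. This follows from an obstruction that needs no asymptotic regime, no curvature bound and no positivity assumption on the metric.

\begin{thm}\label{B}
Let $E$ have rank $2$, and assume that $[\Omega]:=\frac12c_1(E)-\frac1{2c}[\omega]$ is a K\"ahler class. Then every solution of \eqref{J} is $J$-positive. Suppose that a solution exists, and let
\begin{equation}\label{seq2}
0\to M\to E\to N\otimes\cI_Z\to0
\end{equation}
be exact, where $M,N$ are line bundles and $Z$ is any finite subscheme, of length $\ell\geq0$. Put $\Delta:=c_1(N)-c_1(M)$. If $2[\Omega]-\frac{\sqrt3}2\Delta$ is a K\"ahler class, then
\[
2[\Omega]\cdot\Delta\geq\sqrt3\,\ell,
\]
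and equality forces $Z$ to be empty and \eqref{seq2} to split.
\end{thm}

The sequence \eqref{seq2} is the case $V_1=M$, $V_2=N$ of \eqref{seq}. For $E\otimes L^k$ with $k$ large, both K\"ahler hypotheses hold and $2[\Omega]\cdot\Delta=\delta_k$. Since the Mumford stable case is covered by \cite{Tak21}, the following criterion treats the remaining indecomposable bundles of rank $2$ whose singularities are reduced.

\begin{thm}\label{C}
Let $E$ be an indecomposable bundle of rank $2$ that is not Mumford stable, and choose \eqref{seq2} with $\mu(M)\geq\mu(E)$. Assume that $Z$ is reduced, possibly empty, and that $[\omega]$ is rational. Then the following are equivalent:
\begin{enumerate}
\item $E\otimes L^k$ admits a solution of \eqref{J} for infinitely many $k>0$.
\item $E\otimes L^k$ admits a $J$-positive solution of \eqref{J} for all large $k$.
\item $\delta_k>\sqrt3\,\ell$ for all large $k$.
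\end{enumerate}
The implication (1) $\Rightarrow$ (3) holds for arbitrary $Z$ and $[\omega]$.
\end{thm}

Rationality of $[\omega]$ is used only to exclude $\delta=\sqrt3\,\ell$ when $\ell\geq1$. The range between $\sqrt3\,\ell$ and $2\ell$ does occur.

\begin{cor}\label{D}
Let $X=\C\P^1\times\C\P^1$ and $L=\cO(1,1)$, and let $\omega\in c_1(L)$ be any K\"ahler form. For every set $Z$ of $\ell\geq1$ distinct points there are locally free extensions
\[
0\to\cO(3,-3)\to E\to\cI_Z\to0.
\]
Such a bundle is asymptotically $J$-semistable if and only if $\ell\leq9$, but $E\otimes L^k$ admits a $J$-positive solution of \eqref{J} for all large $k$ if and only if $\ell\leq10$. For $\ell=10$, the bundle $E$ is also Gieseker unstable, and it admits almost Hermitian--Einstein metrics for all large $k$.
\end{cor}

Thus solvability is not equivalent to asymptotic $J$-stability, even in rank $2$. We expect Theorem \ref{C} to hold for non-reduced $Z$, but in that case we prove only necessity. We also leave open necessity in rank $r\geq3$, singular graded objects with more than two components, and higher dimensions.

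\subsection{Relation to earlier work}
Leung \cite{Leu97} related his almost Hermitian--Einstein equation to Gieseker stability for sufficiently smooth bundles. Dervan--McCarthy--Sektnan \cite{DMS24} proved the asymptotic correspondence for uniformly bounded $Z$-critical connections on simple, sufficiently smooth bundles, with any number of components. Delloque \cite{Del25} proved a local correspondence near a smooth solution of a polynomial curvature equation, which generalizes Takahashi's theorem. All these results perturb a smooth connection on $X$. They do not reach the bundles of Theorem \ref{A}, where the curvature is of order $k$ and the quadratic term of the equation survives in the limit. For the same reason they are consistent with Corollary \ref{D}. In another direction, Collins--Zhang \cite{CZ26} obtained a non-perturbative correspondence for the dHYM equation on equivariant bundles of vortex type.

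For line subbundles of a rank $2$ bundle, the stability inequality is due to Pingali \cite{Pin20}, Takahashi \cite[Theorem 1.2]{Tak21} and Keller--Scarpa \cite{KS24}. This is the case $\ell=0$ of Theorem \ref{B}, and there the hypothesis on $\Delta$ is not needed. In \cite[Theorem 1.1]{KS24}, which relies on \cite[Proposition 3.1]{Pin20}, the same inequality is also stated for saturated subsheaves. With Chern characters computed on $X$, that extension cannot hold as stated. Remark \ref{P2} gives an elementary counterexample that is independent of our construction.

Several ideas below are borrowed. The passage to Pingali's vector bundle Monge--Amp\`ere equation is from \cite{Tak21,KS24}. Lemma \ref{pos} is a variant of a result of Ballal--Pingali \cite{BP24}. Using Yau's theorem to build an auxiliary metric is a familiar device, for instance from \cite{Dem93}, and an integrated Bochner formula is used to prove necessity in \cite{CZ26}. The gluing follows the scheme of Taubes \cite{Tau82}. Our local model is a nonlinear version of the instanton of \cite{BPST75}; abelian nonlinear instantons appear in \cite{MMMS00}.

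\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and places the $J$-equation in a larger class of equations. Section \ref{sec:pos} contains two positivity lemmas, which are used in Section \ref{sec:obs} to prove Theorem \ref{B}. In Section \ref{sec:model} we construct a one-parameter family of solutions on $\C^2$. In Section \ref{sec:glue} we glue them into $E$ and prove Theorem \ref{A}. Theorem \ref{C} and Corollary \ref{D} are proved in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}
We write $dd^c=\frac{\ii}{2\pi}\p\bp$, $F_h=\frac{\ii}{2\pi}D^2$ for the Chern connection $D=D'+D''$, and $\{A,B\}=A\wedge B+B\wedge A$. Scalar forms are identified with multiples of the identity.

\subsection{The vector bundle Monge--Amp\`ere equation}
Given a closed real $(1,1)$-form $\Theta$ and a positive volume form $\nu$, consider
\begin{equation}\label{MA}
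\hF^2=\nu,\qquad \hF:=F_h+\Theta.
\end{equation}
For a coherent sheaf $\cS$ set
\[
P(\cS):=2\ch_2(\cS)+2[\Theta]\cdot c_1(\cS)+\rank\cS\int_X(\Theta^2-\nu).
\]
This is additive, and $P(E)=\int_X\Tr(\hF^2-\nu)$. If $P(E)=0$, then \eqref{seq} gives
\begin{equation}\label{add}
P(V_1)+P(V_2)=2\ell.
\end{equation}

We call $\hF$ {\it Griffiths positive} if the $(1,1)$-form $h(\hF e,e)$ is positive for all $e\neq0$. We call it {\it MA-positive} if the Hermitian form
\[
Q(a,b):=-\ii\Tr\big(\{\hF,a\}\wedge b^*\big)
\]
on $\End(E)$-valued $(0,1)$-forms is positive definite at each point. Equation \eqref{J} is \eqref{MA} with $\Theta=-\omega/2c$ and $\nu=\Theta^2$. In that case these two notions are the {\it $J$-Griffiths positivity} and {\it $J$-positivity} of \cite{Tak21}.

\begin{dfn}
A family $(\Theta_k,\nu_k)$, indexed by real numbers $k\to\infty$, is {\it admissible} for $E$ with leading K\"ahler form $\theta$ if $\Theta_k-k\theta$ and $k^{-1}(\nu_k-k^2\theta^2)$ converge in $C^\infty$ and the associated functions $P_k$ satisfy $P_k(E)=0$.
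\end{dfn}

For an admissible family, slopes are taken with respect to $\theta$, and we put
\[
\delta_k:=P_k(V_2)-P_k(V_1)=2\ell-2P_k(V_1).
\]
If $\mu(V_1)=\mu(V_2)$, then the terms of order $k$ in $P_k(V_1)-\frac{\rank V_1}{r}P_k(E)$ cancel, so $\delta_k$ has a finite limit $\delta$.

\begin{exam}\label{families}
(1) We have $\varphi_k(E)=ak+b+O(k^{-1})$ with $a=c_1(L)^2/(2[\omega]\cdot c_1(L))$. The $J$-equation on $E\otimes L^k$ is \eqref{MA} on $E$ with
\[
\Theta_k=k\chi-\varphi_k(E)\omega,\qquad\nu_k=\varphi_k(E)^2\omega^2.
\]
The form $\theta=\chi-a\omega$ is a positive multiple of $\eta$, and the $J$-equation for $\chi$ says $\theta^2=a^2\omega^2$. So the family is admissible. Moreover
\[
P_k(\cS)=2\big([\omega]\cdot\ch_1(\cS\otimes L^k)\big)\big(\varphi_k(\cS)-\varphi_k(E)\big),
\]
so the two definitions of $\delta_k$ agree.

(2) Let $\omega\in c_1(L)$, and let $\Td=1+\Td_1+\Td_2$ be a closed real representative of the Todd class with $\Td_1$ of type $(1,1)$. Leung's almost Hermitian--Einstein equation is $[e^{F_h+k\omega}\Td]^{(2,2)}=C_k\omega^2$, where $C_k$ is fixed by integration. It is the admissible family
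\[
\Theta_k=k\omega+\Td_1,\qquad\nu_k=2C_k\omega^2+\Td_1^2-2\Td_2.
\]
By Riemann--Roch, $\frac12P_k(\cS)=\chi(X,\cS\otimes L^k)-\frac{\rank\cS}r\chi(X,E\otimes L^k)$.

(3) If $[\omega]\cdot c_1(E)>0$, the dHYM equation for $m\omega$ is $(F_h+k\omega)^2=(k^2+m^2)\omega^2$, where $k=(rm^2[\omega]^2-2\ch_2(E))/(2[\omega]\cdot c_1(E))$. As $m\to\infty$ this is again admissible.
\end{exam}

\subsection{Linearization}
Fix $h$. For a Hermitian endomorphism $v$, let $D^v$ be the Chern connection of $h$ and $e^{-v}\circ D''\circ e^v$. Solving \eqref{MA} for some $D^v$ is the same as solving it for some metric on $E$. The curvature of $D^v$ is
\begin{equation}\label{curv}
F_{D^v}=e^{-v}\Big(F_h+\frac{\ii}{2\pi}D''\big(e^{2v}D'e^{-2v}\big)\Big)e^v,
\end{equation}
and its derivative at $v=0$ is $\cD v:=\frac{\ii}{2\pi}(D'D''-D''D')v$. Thus
\[
\cP(v):=\frac{(F_{D^v}+\Theta)^2-\nu}{\nu}
\]
has linearization $\cL v=\{\hF,\cD v\}/\nu$. Its symbol at a nonzero real covector is, up to sign, $v\mapsto Av+vA$, where $A$ is positive definite if $\hF$ is Griffiths positive. In that case $\cL$ is strongly elliptic. Since $D\hF=0$, integration by parts gives
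\begin{equation}\label{ibp}
\int\Tr(\cL v\cdot\tilde v)\,\nu=-\frac1\pi\Re\int Q(D''v,D''\tilde v).
\end{equation}
In particular $\cL$ is formally self-adjoint.

\subsection{Extensions}
Let $0\to S\to E\to S'\to0$ be an exact sequence of bundles, split orthogonally. Then $D''$ is upper triangular with off-diagonal entry $\beta\in\Omega^{0,1}(\Hom(S',S))$, and
\begin{equation}\label{GC}
F_h=\begin{pmatrix}F_S-\frac{\ii}{2\pi}\beta\wedge\beta^*&\frac{\ii}{2\pi}D'\beta\\[2pt]-\frac{\ii}{2\pi}D''\beta^*&F_{S'}-\frac{\ii}{2\pi}\beta^*\wedge\beta\end{pmatrix}.
\end{equation}

\section{Positivity of solutions in rank $2$}\label{sec:pos}
Let $r=2$, and write $\hF=\Omega+F^\circ$ with $\Omega=\frac12\Tr\hF$. In a unitary frame $F^\circ=\sum_{j=1}^3f_j\sigma_j$, where the $\sigma_j$ are the Pauli matrices and the $f_j$ are real $(1,1)$-forms. Since $2$-forms commute, $(F^\circ)^2=\sum f_j^2$ is scalar. Hence \eqref{MA} is equivalent to
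\begin{equation}\label{split}
\Omega\wedge F^\circ=0,\qquad\Omega^2+(F^\circ)^2=\nu.
\end{equation}

\begin{lem}\label{pos}
Let $h$ solve \eqref{MA}. Wherever $\Omega>0$, we have $\Omega^2\geq\nu$, and $\hF$ is Griffiths positive and MA-positive. If $X$ is compact and $[\Omega]$ is a K\"ahler class, then $\Omega>0$ everywhere.
\end{lem}
\begin{proof}
At a point where $\Omega$ is definite, each $f_j$ is primitive and has eigenvalues $\pm\lambda_j$ with respect to $\Omega$. So \eqref{split} gives $\nu=(1-\sum\lambda_j^2)\Omega^2$. Therefore $\Omega^2\geq\nu$ and $\sum\lambda_j^2<1$.

Suppose $\Omega>0$. For a unit vector $e$ we have $h(\hF e,e)=\Omega+\sum n_jf_j$ with $\sum n_j^2=1$, and this form is positive. For $a=a_0+\sum a_j\sigma_j$ we have
\[
\tfrac14Q(a,a)=\ii\,\Omega\wedge\sum_{j=0}^3\bar a_j\wedge a_j+\ii\sum_{j=1}^3f_j\wedge(\bar a_0\wedge a_j+\bar a_j\wedge a_0).
\]
Up to a positive factor, this is at least $\sum_{j\geq0}|a_j|^2-2|a_0|\sum_{j\geq1}\lambda_j|a_j|$, which is positive for $a\neq0$.

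Finally, the open set $\{\Omega^2>0\}$ equals the closed set $\{\Omega^2\geq\nu\}$. It is nonempty if $[\Omega]^2>0$. Then $\Omega$ is definite on all of $X$, and its sign is determined by its class.
\end{proof}

For an $\End(E)$-valued Hermitian $(1,1)$-form $\Phi$ and an $E$-valued $(1,0)$-form $\alpha$, define in a unitary frame
\[
\cN(\Phi,\alpha):=\frac{\ii}{2\pi}\sum_{m,n}\Phi_{mn}\wedge\alpha_n\wedge\bar\alpha_m.
\]
Positivity of this form in $\alpha$ is Nakano positivity of $\Phi$. The next lemma is where $\sqrt3$ enters the obstruction.

\begin{lem}\label{nak}
Suppose that \eqref{split} holds with $\Omega>0$, and let $\xi$ be a positive $(1,1)$-form with $\xi^2\geq\Omega^2$. Then $\cN\big(F^\circ+\frac1{\sqrt3}(2\Omega+\xi),\alpha\big)>0$ for all $\alpha\neq0$.
\end{lem}
\begin{proof}
Put $\iota_{jl}=\frac{\ii}{2\pi}dz_j\wedge d\bar z_l$. By the singular value decomposition and scaling, we may assume that at the given point
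\[
\Omega=\iota_{11}+\iota_{22},\qquad\alpha=a\,dz_1\otimes e_1+b\,dz_2\otimes e_2,
\]
where $a,b\geq0$, $a^2+b^2=1$ and $e_1,e_2$ is a unitary frame. Set $m=2ab\in[0,1]$, and measure top forms in units of $\iota_{11}\wedge\iota_{22}$. Then $\cN(\Omega,\alpha)=1$ and
\[
\cN(\xi,\alpha)=a^2\xi_{22}+b^2\xi_{11}\geq m\sqrt{\xi_{11}\xi_{22}}\geq m.
\]
Let $\lambda$ be the coefficient of $\iota_{22}$ in $F^\circ_{11}$, and $\lambda'$ the coefficient of $\iota_{12}$ in $F^\circ_{12}$. As $F^\circ$ is trace-free with primitive entries,
\[
\cN(F^\circ,\alpha)=\lambda-m\,\Re\,\lambda',\qquad2\lambda^2+|\lambda'|^2\leq-(F^\circ)^2<\Omega^2=2.
\]
By the Cauchy--Schwarz inequality, $|\cN(F^\circ,\alpha)|<\sqrt{1+2m^2}$. It remains to note that
\[
(2+m)^2-3(1+2m^2)=(1-m)(1+5m)\geq0.\qedhere
\]
\end{proof}

\section{An obstruction for rank-$2$ bundles}\label{sec:obs}
We prove Theorem \ref{B} in the following more general form.

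\begin{thm}\label{B'}
Let $h$ solve \eqref{MA} on a bundle $E$ of rank $2$, and assume that $[\Omega]=\frac12c_1(E)+[\Theta]$ is a K\"ahler class. Then $\hF$ is MA-positive. If \eqref{seq2} is exact and $2[\Omega]-\frac{\sqrt3}2\Delta$ is a K\"ahler class, then
\[
P(N)-P(M)=2[\Omega]\cdot\Delta\geq\sqrt3\,\ell,
\]
and equality forces $Z$ to be empty and \eqref{seq2} to split.
\end{thm}
\begin{proof}
By Lemma \ref{pos}, $\Omega$ is a K\"ahler form and $\hF$ is MA-positive. The formula for $P(N)-P(M)$ follows from the definition of $P$. From \eqref{split} and \eqref{seq2},
\[
[\Omega]^2-\int_X\nu=\frac14c_1(E)^2-\ch_2(E)=\ell-\frac14\Delta^2.
\]
Therefore
\begin{equation}\label{vol}
\Big(2[\Omega]-\frac{\sqrt3}2\Delta\Big)^2-\int_X(3\nu+\Omega^2)=\sqrt3\,\big(\sqrt3\,\ell-2[\Omega]\cdot\Delta\big).
\end{equation}
Assume that $2[\Omega]\cdot\Delta\leq\sqrt3\,\ell$. By Yau's theorem \cite{Yau78} and \eqref{vol}, there is a K\"ahler form $\xi\in2[\Omega]-\frac{\sqrt3}2\Delta$ with
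\[
\xi^2=C(3\nu+\Omega^2)
\]
for a constant $C\geq1$. The form $\rho:=(2\Omega-\xi)/\sqrt3$ represents $\Delta/2$. By the $\p\bp$-lemma, we can choose a metric on $M$ so that $E\otimes M^{-1}$ has curvature $G=F^\circ+\rho$. Set
\[
\Phi:=F^\circ+\frac{2\Omega+\xi}{\sqrt3}=F^\circ-\rho+\frac4{\sqrt3}\Omega.
\]
Then $D\Phi=0$, and \eqref{split} gives
\[
\Phi\wedge G=\nu-\Omega^2-\rho^2+\frac4{\sqrt3}\Omega\wedge\rho=\frac13(3\nu+\Omega^2-\xi^2)\leq0.
\]
Let $s$ be the holomorphic section of $E\otimes M^{-1}$ given by \eqref{seq2}. Stokes' theorem applied to the $3$-form $\langle\Phi\wedge Ds,s\rangle$ yields
\[
\int_X\cN(\Phi,Ds)=\int_X\langle\Phi\wedge Gs,s\rangle=\frac{1-C}3\int_X|s|^2(3\nu+\Omega^2).
\]
By Lemma \ref{nak} we must have $Ds=0$ and $C=1$. So $s$ has no zeros, and $M$ is a parallel subbundle, whose orthogonal complement splits \eqref{seq2}. Finally, $C=1$ and \eqref{vol} give $2[\Omega]\cdot\Delta=\sqrt3\,\ell$.
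\end{proof}

\begin{rk}\label{P2}
The Fubini--Study metric on $T'\C\P^2$ has $\frac12\Tr F_h=\frac32\omega_{\rm FS}$, $\omega_{\rm FS}\wedge F^\circ=0$ and $(F^\circ)^2=-\frac34\omega_{\rm FS}^2$; see \cite[Section 6.1]{Tak21}. With $\Theta=a\omega_{\rm FS}$, it is an MA-positive solution of \eqref{MA} for a positive volume form exactly when $3+2a>\sqrt3$. This is the inequality of Theorem \ref{B'} for $M=\cO(1)$, $N=\cO(2)$ and $\ell=1$.

On the other hand, for $m>0$ a general section of $T'\C\P^2\otimes\cO(m)$ has isolated zeros. So $\cO(-m)$ is a saturated subsheaf, and $P(\cO(-m))=m^2+O(m)$ is positive for large $m$. Thus a solution does not imply $P(\cS)\leq0$ for all saturated $\cS$. Since here $\ell$ grows like $m^2$ and $[\Omega]\cdot\Delta$ like $m$, the hypothesis on $\Delta$ in Theorem \ref{B'} cannot simply be dropped.
\end{rk}

\section{Model solutions on $\C^2$}\label{sec:model}
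On $\C^2$ put $t=|z|^2$ and $\omega_0=dd^ct$. A prime on a function of $t$ denotes $t\,d/dt$. With
\[
\varpi=dd^c\log t,\qquad\varsigma=\frac{\ii}{2\pi}\p\log t\wedge\bp\log t,
\]
we have $dd^cf=f'\varpi+f''\varsigma$ for any function $f(t)$. If $f$ is smooth on $\C^2$, then $\int_{t\leq t_0}(dd^cf)^2=f'(t_0)^2$. Over $\C^2\setminus\{0\}$, the trivial bundle $\cO^2$ has the smooth frame
\[
s=(z_1,z_2),\qquad s^\dagger=t^{-1}(-\bar z_2,\bar z_1).
\]
It satisfies $\bp s=0$ and $\bp s^\dagger=\beta_0s$, where $\beta_0=t^{-2}(\bar z_2\,d\bar z_1-\bar z_1\,d\bar z_2)$.

\begin{prop}\label{model}
For each $T>0$ there is a smooth Hermitian metric $h_T$ on $\cO^2$ over $\C^2$ such that $\hF_T:=F_{h_T}+\omega_0$ satisfies $\hF_T^2=\omega_0^2$, with the following properties.
\begin{enumerate}
\item The sections $s,s^\dagger$ are orthogonal, with $|s|^2=e^{-u_1(t)}$ and $|s^\dagger|^2=T^{-1}e^{-u_2(t)}$. As $t\to\infty$, the functions $u_j,u_j',u_j'',\dots$ are $O(t^{-1})$, locally uniformly in $T$. The metric depends continuously on $T$ in $C^\infty_{\rm loc}$.
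\item There is a continuous function $\delta_*(T)>\sqrt3$ such that
\[
\lim_{t\to\infty}\big((t+u_1')^2-t^2\big)=1-\tfrac12\delta_*(T),\qquad\lim_{T\to0}\delta_*(T)=\sqrt3,\qquad\lim_{T\to\infty}\delta_*(T)=\infty.
\]
\item $\hF_T$ is Griffiths positive and MA-positive. Away from the origin, every nonzero $\cO^2$-valued $(0,1)$-form $a$ satisfies $\ii\,a^*\wedge(\hF_T+\omega_0)\wedge a>0$.
\end{enumerate}
\end{prop}

The proof occupies the next three subsections.

\subsection{Reduction to an ODE}
For a metric of the form in (1), set
\[
p=t+u_1',\qquad q=t+u_2',\qquad g=Tt^{-2}e^{u_2-u_1},\qquad w=2+p-q=-(\log g)'.
\]
We have $-\frac{\ii}{2\pi}\beta_0\wedge\beta_0^*=g\varpi$ and $D'\beta_0=-w\,\p\log t\wedge\beta_0$. So \eqref{GC} gives
\begin{equation}\label{entries}
\hF_{11}=(p+g)\varpi+p'\varsigma,\qquad\hF_{22}=(q-g)\varpi+q'\varsigma,\qquad\hF_{12}\wedge\hF_{21}=-gw^2\varsigma\wedge\varpi.
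\end{equation}
Also $\varpi\wedge\hF_{12}=\varsigma\wedge\hF_{12}=0$. Hence $\hF^2=\omega_0^2$ is equivalent to
\begin{equation}\label{red}
p'(p+g)=q'(q-g)=K,\qquad K:=t^2+\tfrac12gw^2.
\end{equation}
We solve this through the following system for two functions $\sigma,y$:
\begin{equation}\label{ode}
\sigma'=gw,\qquad y'=gw-yJ,
\end{equation}
where now
\[
g=1-\sigma,\qquad w=2(\sigma-y),\qquad x=\sqrt{\sigma^2+t^2-y^2},\qquad J=\frac K{x^2-y^2}.
\]
Along a solution, $xx'=(\sigma-y)gw+t^2+y^2J=K+y^2J=x^2J$. Thus
\begin{equation}\label{xprime}
x'=xJ,\qquad(xy)'=x\sigma'.
\end{equation}
Put $p=x-y-g$ and $q=x+y+g$. Then $p'=(x+y)J$, $q'=(x-y)J$ and $w=2+p-q$, so \eqref{red} holds.

\subsection{Global solutions}
It is useful to replace $t^2$ by $\varepsilon t^2$ in $x$ and $K$, where $\varepsilon\geq0$; the case of interest is $\varepsilon=1$. Writing $\sigma=tS$ and $y=tY$, the system takes the form $(S,Y)'=f(t,S,Y)$ with $f$ analytic near $t=0$ and
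\[
f(0,S,Y)=\Big(S-2Y,\ 2(S-2Y)-\frac{Y(S-2Y)^2}{S^2+\varepsilon-2Y^2}\Big).
\]
For $\kappa\geq0$ and $(\kappa,\varepsilon)\neq(0,0)$, this vanishes at $(\kappa,\kappa/2)$, where its Jacobian has eigenvalues $0$ and $-3$. Neither is a positive integer. By the Briot--Bouquet theorem there is a unique analytic solution near $t=0$ with $(S,Y)(0)=(\kappa,\kappa/2)$, and it depends analytically on $(\kappa,\varepsilon)$.

Let $\varepsilon=1$ and $\kappa>0$. We claim that for $t>0$,
\begin{equation}\label{region}
0<\sigma<1,\qquad0<y<\sigma/2.
\end{equation}
The function $e=\sigma-2y$ satisfies
\[
e'=-2e+\sigma w+(\sigma-e)\frac{e^2-\frac12\sigma w^2}{x^2-y^2},\qquad w=\sigma+e.
\]
Comparing coefficients gives $e=\frac{\kappa^2}{2(\kappa^2+2)}t^2+O(t^3)$, so \eqref{region} holds for small $t$. In the region \eqref{region}, $\sigma$ increases and $g'=-wg$ keeps $g$ positive. At a first zero of $y$ we would have $y'=gw>0$. At a first zero of $e$ we would have $e'=\sigma^2-\sigma^4/(\sigma^2+2t^2)>0$. Both are impossible, which proves the claim. Since $x^2-y^2\geq t^2$ in this region, the solution exists for all $t>0$.

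By \eqref{region}, $(\log(\sigma/g))'=w/\sigma>1$, and hence
\begin{equation}\label{gbound}
g\leq\frac1{1+\kappa t}.
\end{equation}
In particular $\sigma$ increases from $0$ to $1$. Set $m(t):=q^2-p^2=4x(y+g)$. Using \eqref{xprime} and $t<x\leq1+t$, and then integrating by parts, we get
\begin{equation}\label{m}
m(t)=4gx+4\int_0^{\sigma(t)}x\,d\sigma\leq4+4\int_0^tg\,dt.
\end{equation}
For $\kappa\geq\kappa_0>0$, the right side is $O(\log t)$ uniformly, by \eqref{gbound}. Since
\[
0<(\log(t^2g))'=2(y+g)=\frac m{2x}\leq\frac m{2t},
\]
the function $t^2g$ increases to a finite limit $T(\kappa)$. The convergence is uniform for $\kappa\geq\kappa_0$, and $T(\kappa)\leq C(\kappa_0)g(1)$. It follows that $T(\kappa)$ is continuous and that $T(\kappa)\to0$ as $\kappa\to\infty$. It also follows that $m(t)$ converges, locally uniformly in $\kappa$, to
\[
\delta_*:=4\int_0^1x\,d\sigma.
\]

We have $\sqrt{\sigma^2-y^2}\leq x\leq\sqrt{\sigma^2-y^2}+t$ and $\int_0^1t\,d\sigma=\int_0^\infty g\,dt$. The lower bound and \eqref{region} give $\delta_*>4\int_0^1\frac{\sqrt3}2\sigma\,d\sigma=\sqrt3$.

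Let $\kappa\to\infty$. Then $\int_0^\infty g\,dt\to0$, by \eqref{gbound} and $g\leq Tt^{-2}$. Rescaling $t$ by $\kappa$ turns our solution into the one with parameters $(1,\kappa^{-2})$. This converges locally uniformly to the solution with parameters $(1,0)$, which is
\begin{equation}\label{FS}
\sigma=\frac t{1+t},\qquad y=\frac\sigma2.
\end{equation}
So $y\to\sigma/2$ for each fixed value of $\sigma$, and $\delta_*\to\sqrt3$ by dominated convergence.

Let $\kappa\to0$. Then $g\to1$ locally uniformly, since the solution with parameters $(0,1)$ is zero. As $T\geq t^2g$ for every $t$, and $\delta_*\geq4\int_0^\infty g\,dt$, both $T$ and $\delta_*$ tend to $\infty$.

\begin{lem}
The map $\kappa\mapsto T(\kappa)$ is a decreasing homeomorphism of $(0,\infty)$.
\end{lem}
\begin{proof}
Only strict monotonicity remains to be shown. Take $\sigma$ as the independent variable, and $t$ and $n:=xy$ as unknowns. Then
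\[
\frac{d\log t}{d\sigma}=\frac1{2(1-\sigma)(\sigma-y)},\qquad\frac{dn}{d\sigma}=x,\qquad(x\pm y)^2=\sigma^2+t^2\pm2n.
\]
Here $x$ is strictly increasing in $t$, while $y$ is strictly increasing in $n$ and decreasing in $t$. Let $\kappa_1>\kappa_2$. Near $\sigma=0$ we have $t_j\sim\sigma/\kappa_j$ and $n_j\sim\frac12\sigma^2(\frac34+\kappa_j^{-2})^{1/2}$, so $t_1<t_2$ and $n_1<n_2$. These inequalities persist. Indeed, if exactly one of them first became an equality, the corresponding difference would have positive derivative there, and they cannot both become equalities, by uniqueness for the ODE.

Put $\Lambda=\log(t_2/t_1)>0$. For fixed $\sigma$ and $n=n_1$, and for $t\geq t_1$, we have $\p\log y/\p\log t=-t^2/(x^2-y^2)\geq-1$. Hence $y_2\geq y_1e^{-\Lambda}\geq y_1(1-\Lambda)$, and
\[
\frac{d\Lambda}{d\sigma}=\frac{y_2-y_1}{2(1-\sigma)(\sigma-y_1)(\sigma-y_2)}\geq-\frac{2y_1}{\sigma^2(1-\sigma)}\Lambda.
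\]
Since $y_1=O(t_1^{-1})=O(\sqrt{1-\sigma})$, the coefficient is integrable at $\sigma=1$. So $\Lambda$ stays bounded away from zero as $\sigma\to1$, and $T(\kappa_2)/T(\kappa_1)=\lim e^{2\Lambda}>1$.
\end{proof}

\subsection{Proof of Proposition \ref{model}}
Use $T$ as the parameter. The triple $(g,y,t^{-1})$ is $O(t^{-1})$, and it solves an autonomous system that is smooth near the origin and vanishes there. The quantities $p-t$ and $q-t$ are smooth functions of this triple that vanish at the origin. So they are $O(t^{-1})$, together with all their iterated derivatives. Define $u_1,u_2$ by $u_1'=p-t$, $u_2'=q-t$ and $u_j(\infty)=0$. Then $g=Tt^{-2}e^{u_2-u_1}$, as required.

In the standard frame of $\cO^2$, the resulting metric has the matrix
\[
B(t)\big(\Id-S(t)zz^*\big),\qquad B=T^{-1}te^{-u_2}.
\]
Here $(\log B)'=\sigma-x-y+t$ is analytic and vanishes at $t=0$. So the metric is smooth at the origin, and (1) follows. For (2), note that $q^2-p^2\to\delta_*$ and
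\[
p^2+q^2-2t^2=2(\sigma^2-y^2)+2(y+g)^2\to2.
\]

The form $\frac12\Tr\hF_T=x\varpi+x'\varsigma$ is positive by \eqref{xprime}, and equals $(1+\frac34\kappa^2)^{1/2}\omega_0$ at the origin. So Lemma \ref{pos} gives the first part of (3). For the second part, use a coframe that diagonalizes $\varsigma$ and $\varpi$. By \eqref{entries}, the Hermitian form in question is the sum of two positive $1\times1$ blocks, $x-y+t$ and $q'+t$, and a $2\times2$ block. The latter has diagonal entries $p'+t$ and $x+y+t$, and an off-diagonal entry of modulus $\sqrt g\,w$. By \eqref{red}, $gw^2<2p'(x-y)$. It therefore suffices to prove $2(x-y)\leq x+y+t$, that is, $x-3y\leq t$. We may assume $x>3y$. Since $xy=\int_0^\sigma x\,d\sigma\geq\frac{\sqrt3}4\sigma^2$, we get
\[
(x-3y)^2=\sigma^2+t^2-6xy+8y^2\leq\sigma^2+t^2-\tfrac{10}3xy\leq t^2.
\]
This completes the proof. \qed

\begin{rk}
The limit \eqref{FS} corresponds to the matrix $\Id-zz^*/(1+t)$, which is the Fubini--Study metric on $T'\C\P^2\otimes\cO(-1)$. So as $T\to0$ the model degenerates to the borderline case $3+2a=\sqrt3$ of Remark \ref{P2}. This explains why the same constant occurs in Theorems \ref{A} and \ref{B}.
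\end{rk}

\subsection{The kernel of the linearized operator}
For $r\geq2$, let $h_T^{(r)}$ be the direct sum of $h_T$ and the flat metric on $\cO^{r-2}$. It solves \eqref{MA} with $\Theta=\omega_0$ and $\nu=\omega_0^2$, and $\hF=\hF_T\oplus\omega_0$ is Griffiths positive.

\begin{lem}\label{kernel}
If $v$ is a Hermitian endomorphism for $h_T^{(r)}$ with $\cL v=0$ and $|v|\leq C(1+|z|)^{-3/2}$, then $v=0$.
\end{lem}
\begin{proof}
Interior estimates give $|Dv|\leq C(1+|z|)^{-5/2}$. So the boundary terms in the integrations by parts below are $O(|z|^{-1})$ and vanish in the limit. The operator $\cL$ preserves the block decomposition. The $\End(\cO^{r-2})$ block of $v$ is harmonic, hence zero. By \eqref{ibp} and MA-positivity, the $\End(\cO^2)$ block is holomorphic. Being Hermitian, it is parallel, and hence zero.

A column $f$ of the $\Hom(\cO^{r-2},\cO^2)$ block satisfies $(\hF_T+\omega_0)\wedge\cD f=0$. We have
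\[
\cD f=\frac{\ii}\pi D'D''f-(\hF_T-\omega_0)f,\qquad(\hF_T+\omega_0)\wedge(\hF_T-\omega_0)=0.
\]
So $(\hF_T+\omega_0)\wedge D'D''f=0$. Pairing with $f$ and integrating by parts gives
\[
\int_{\C^2}\ii\,(D''f)^*\wedge(\hF_T+\omega_0)\wedge D''f=0.
\]
By Proposition \ref{model} (3), $f$ is holomorphic. Write $f=f_1s+f_2s^\dagger$. Both $f_1$ and $f_2$ tend to zero at infinity. The function $f_2=\det(s,f)$ is entire, so it vanishes. Then $f_1$ is holomorphic on $\C^2\setminus\{0\}$, so it vanishes too, by the theorems of Hartogs and Liouville.
\end{proof}

\begin{rk}
For $r\geq3$ the metric $h_T^{(r)}$ need not be MA-positive. At the origin, $\cN(\hF_T+\omega_0,Ds)$ is a positive multiple of $1+(1+\frac34\kappa^2)^{1/2}-\frac32\kappa$, which is negative for $\kappa>2$. This is why Theorem \ref{A} asserts only $J$-Griffiths positivity in higher rank.
\end{rk}

\section{Bundles with singular graded objects}\label{sec:glue}
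By Example \ref{families} (1), Theorem \ref{A} is a special case of the following.

\begin{thm}\label{A'}
Let $(\Theta_k,\nu_k)$ be admissible for $E$. Suppose that in \eqref{seq} the bundles $V_1,V_2$ are Mumford stable of the same slope, and that $\cT=\cO_Z$ for a set $Z=\{o_1,\dots,o_\ell\}$ of $\ell\geq1$ distinct points. If $\delta>\sqrt3\,\ell$, then for all large $k$ the equation $(F_h+\Theta_k)^2=\nu_k$ has a smooth solution with $\hF$ Griffiths positive. If $r=2$, then $\hF$ is MA-positive.
\end{thm}

Put $r_j=\rank V_j$ and $R=\sqrt k$. Since $\delta\neq0$, the bundles $V_1$ and $V_2$ are not isomorphic.

\subsection{Approximate solutions}
By \cite{Don85,UY86}, each $V_j$ has a Hermitian--Einstein metric $h_j$ with respect to $\theta$. The two Einstein constants agree. Adding $dd^cf_k$ to $\Theta_k$ amounts to a conformal change of $h$. By solving a Poisson equation for $f_k$, we may therefore assume that $2\theta\wedge(\Theta_k-k\theta)-k^{-1}(\nu_k-k^2\theta^2)$ is a constant multiple of $\theta^2$. The family remains admissible. Then $(F_{h_j}+\Theta_k)^2-\nu_k$ is the sum of a constant multiple of $\theta^2$ and a term bounded in $C^\infty$. The constant is bounded, because $P_k(V_j)$ is. Thus
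\begin{equation}\label{background}
(F_{h_j}+\Theta_k)^2-\nu_k\ \text{ is bounded in }C^\infty\text{ as }k\to\infty.
\end{equation}

Near each $o_i$ choose holomorphic coordinates $z$, centered at $o_i$, with $\theta=dd^c|z|^2$ at $o_i$.

\begin{lem}\label{frames}
Near $o_i$ there are holomorphic frames $(e_0,e_a)$ of $V_1$, $(f_0,f_b)$ of $V_2$ and $(\epsilon_1,\epsilon_2,\epsilon_a',\epsilon_b'')$ of $E$, where $1\leq a<r_1$ and $1\leq b<r_2$, with the following properties. The first two frames are orthonormal at $o_i$. For some $\gamma_i>0$, the maps in \eqref{seq} are
\begin{gather*}
e_0\mapsto z_1\epsilon_1+z_2\epsilon_2,\qquad e_a\mapsto\epsilon_a',\\
\epsilon_1\mapsto-\gamma_i^{-1}z_2f_0,\qquad\epsilon_2\mapsto\gamma_i^{-1}z_1f_0,\qquad\epsilon_a'\mapsto0,\qquad\epsilon_b''\mapsto f_b.
\end{gather*}
\end{lem}
\begin{proof}
At $o_i$, the sequence \eqref{seq} is a free resolution of the residue field. It is therefore the direct sum of the Koszul complex and a trivial complex \cite[Theorem 20.2]{Eis95}. This gives the stated maps with $\gamma_i=1$. Their form is preserved if we add constant multiples of $e_0$ to the $e_a$ and change the $\epsilon_a'$ accordingly. It is also preserved if we replace $f_0,\epsilon_1,\epsilon_2$ by
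\[
f_0+\sum c_bf_b,\qquad\epsilon_1-z_2\sum c_b\epsilon_b'',\qquad\epsilon_2+z_1\sum c_b\epsilon_b''.
\]
These changes, followed by constant linear changes among the $e_a$ and among the $f_b$, make the frames orthogonal at $o_i$, with $e_a,f_b$ of unit length. Now multiply $e_0,\epsilon_1,\epsilon_2,f_0$ by a common constant to normalize $e_0$, and finally normalize $f_0$.
\end{proof}

Using a partition of unity, fix a smooth splitting $E=V_1\oplus V_2$ over $X\setminus Z$ which on a coordinate ball about $o_i$ is given by
\[
f_0\mapsto\gamma_i|z|^{-2}(-\bar z_2\epsilon_1+\bar z_1\epsilon_2),\qquad f_b\mapsto\epsilon_b''.
\]
On that ball, the off-diagonal part of $D''$ is $\beta=\gamma_i\beta_0\,e_0\otimes f_0^*$.

By Proposition \ref{model} (2) and the hypothesis $\delta>\sqrt3\,\ell$, we can choose $0<\tau_-<\tau_+$ with
\begin{equation}\label{tau}
\sum_i\delta_*(\gamma_i^2\tau_-)<\delta<\sum_i\delta_*(\gamma_i^2\tau_+).
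\end{equation}
Let $\tau\in[\tau_-,\tau_+]$. All constants below are independent of $\tau$ and of large $k$.

Near $o_i$ use the rescaled coordinates $\zeta=Rz$, and now let $t=|\zeta|^2$ and $\omega_0=dd^ct$. Let $u_1,u_2$ be the functions of Proposition \ref{model} for $T_i=\gamma_i^2\tau$. Fix a cutoff function $\psi_0$ on $X$, supported in the coordinate balls and equal to $1$ near $Z$. Let $\psi_1(t)$ be a cutoff function that is $0$ for $t\leq1$ and $1$ for $t\geq2$, extended by $1$ to $X$. If $H_j$ is the matrix of $h_j$ in the frame of Lemma \ref{frames}, define $\tilde h_j$ by the matrix
\[
U_j\big(\Id+\psi_1(H_j-\Id)\big)U_j,\qquad U_j=\diag(e^{-\psi_0u_j/2},1,\dots,1),
\]
and put $\tilde h_j=h_j$ outside the balls. The approximate solution is
\[
h=h_{k,\tau}:=\tilde h_1\oplus k^2\tau^{-1}\tilde h_2.
\]
In the frame $\epsilon_1/R,\epsilon_2/R$, the image of $e_0$ is $s(\zeta)$ and the lift of $f_0$ is $\gamma_ik\,s^\dagger(\zeta)$. So on $\{t\leq1\}$ the metric $h$ equals $h_{T_i}^{(r)}$, after the remaining frame vectors are rescaled by constants. In particular $h$ is smooth on $X$.

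From now on we measure tensors with $k\theta$ and $h$. Let $\varrho=(1+\operatorname{dist}_{k\theta}(\cdot,Z)^2)^{1/2}$, so that $1\leq\varrho\leq CR$. Fix a small $\varepsilon_0>0$. Let $\|f\|_{m,\gamma}$ be the supremum over $o\in X$ of $\varrho(o)^{-\gamma}$ times the $C^{m,1/2}$ norm of $f$ on the ball $B(o,\varepsilon_0\varrho(o))$. Here the $j$-th derivative is weighted by $\varrho(o)^j$, and the H\"older seminorm by $\varrho(o)^{m+1/2}$. We write $f=O(\varrho^\gamma)$ if $\|f\|_{m,\gamma}$ is bounded for every $m$. For example, $\beta=O(\varrho^{-3})$ on $\{\psi_1=1\}$.

Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $V_1,V_2$ over $X\setminus Z$, and set
\[
I:=\psi_1\big(r_1^{-1}\Pi_1-r_2^{-1}\Pi_2\big).
\]
This is a smooth trace-free Hermitian endomorphism of $E$. Where $\psi_1=1$, it is parallel for the diagonal part of $D$. Hence $DI=O(\varrho^{-3})$ and $\cD I=O(\varrho^{-4})$.

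\begin{lem}\label{approx}
Let $\hF=F_h+\Theta_k$ and $\cE=\hF^2-\nu_k$.
\begin{enumerate}
\item $\hF=k\theta+O(\varrho^{-4})+O(R^{-2})$, and $\hF$ is uniformly Griffiths positive.
\item $\cE=O(R^{-1}\varrho^{-3})$.
\item For each $\tau$,
\[
\lim_{k\to\infty}\int_X\Tr(\cE I)=\frac12\Big(\frac1{r_1}+\frac1{r_2}\Big)\Big(\sum_i\delta_*(\gamma_i^2\tau)-\delta\Big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $\hF_b=(F_{h_1}\oplus F_{h_2})+\Theta_k$. By \eqref{background}, $\hF_b^2-\nu_k=O(R^{-4})$. On the coordinate balls, $\hF_b-\omega_0$, $H_j-\Id$ and $\nu_k-\omega_0^2$ are $O(\varrho/R)$.

On $\{t\leq2\}$, all the data differ from those of the model by $O(R^{-1})$. Where $\psi_0\neq1$, we have $\varrho\geq R/C$, and \eqref{GC} gives $\hF=\hF_b+O(R^{-4})$. So the estimates in (1) and (2) hold on these two regions.

On the remaining region write $\hF=\hF_b+G$, and write $\omega_0+G_\infty$ for the corresponding form of the model. Then $G_\infty=O(\varrho^{-4})$ by Proposition \ref{model} (1). We claim that, in the frames of $V_1$ and $V_2$ normalized by constants,
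\[
G-G_\infty=O(R^{-1}\varrho^{-3}).
\]
Let $F(U,H)$ be the curvature matrix of the metric $UHU$. The expression $F(U,H)-F(U,\Id)-F(\Id,H)$ depends smoothly on the $2$-jets of $U$ and $H$, has total order two, and vanishes if $U\equiv\Id$ or $H\equiv\Id$. As $U_j-\Id=O(\varrho^{-2})$, it is $O(\varrho^{-2}\cdot\varrho^{-2}\cdot\varrho/R)$. The terms of \eqref{GC} that involve $\beta$ are $O(\varrho^{-4})$, and replacing $H_j$ by $\Id$ changes them by $O(\varrho^{-4}\cdot\varrho/R)$. This proves the claim. Since $\{\omega_0,G_\infty\}+G_\infty^2=0$, we obtain
\[
\cE=(\hF_b^2-\nu_k)+\{\hF_b-\omega_0,G\}+\{\omega_0,G-G_\infty\}+G^2-G_\infty^2=O(R^{-1}\varrho^{-3}).
\]
Griffiths positivity follows from the estimate in (1) where $\varrho$ is large, and from convergence to the model where $\varrho$ is bounded.

For (3), fix $t_0>2$, and let $Y$ be the complement of the $\ell$ balls $\{t\leq t_0\}$. We have $\int_X\Tr\cE=P_k(E)=0$, and $\cE=O(R^{-1})$ on these balls. So
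\[
\int_X\Tr(\cE I)=\Big(\frac1{r_1}+\frac1{r_2}\Big)\int_Y\Tr(\cE\Pi_1)+o(1)\qquad(k\to\infty).
\]
By \eqref{GC}, on $Y$ we have
\[
\Tr(\cE\Pi_1)=\Tr\big((F_{\tilde h_1}+\Theta_k)^2-\nu_k\big)+O(\varrho^{-6}),
\]
and the error integrates to $O(t_0^{-1})$. Extend $\tilde h_1|_Y$ to a smooth metric on $V_1$, by replacing $u_1$ inside each ball with a smooth function of $t$. By Chern--Weil theory, the integral of the main term over $Y$ converges as $k\to\infty$ to
\[
\lim_kP_k(V_1)-\sum_i\big((t_0+u_1'(t_0))^2-t_0^2\big).
\]
Now $\lim P_k(V_1)=\ell-\delta/2$ by \eqref{add}. Letting $t_0\to\infty$ and using Proposition \ref{model} (2) gives (3).
\end{proof}

\subsection{The linearized operator}
Let $\cP$ and $\cL$ be the operators of Section \ref{sec:prelim} for $h_{k,\tau}$. Let $\mathcal B$ be the space of $C^{2,1/2}$ Hermitian endomorphisms $v$ with $\int_X\Tr(v)\nu_k=\int_X\Tr(vI)\nu_k=0$.

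\begin{prop}\label{linear}
For large $k$, the map
\[
(v,\lambda_0,\lambda_1)\mapsto f:=\cL v-R^{-7/2}(\lambda_0\Id+\lambda_1I)
\]
is an isomorphism from $\mathcal B\times\R^2$ onto the space of $C^{0,1/2}$ Hermitian endomorphisms, and
\[
\|v\|_{2,-3/2}+|\lambda_0|+|\lambda_1|\leq C\|f\|_{0,-7/2}.
\]
\end{prop}
\begin{proof}
Since $\cL$ is elliptic and formally self-adjoint, the map has index zero. It suffices to prove the estimate. Pair $f$ with $\Id$ and with $I$. We have $\cL\Id=0$, $\cL I=O(\varrho^{-4})$ and $\int_X\varrho^{-7/2}\nu_k\leq CR^{1/2}$. Also $\int_X\nu_k$ and $\int_X\Tr(I^2)\nu_k$ are comparable to $R^4$. It follows that
\begin{equation}\label{lambda}
|\lambda_0|+|\lambda_1|\leq C\big(\|f\|_{0,-7/2}+R^{-1/2}\|v\|_{2,-3/2}\big).
\end{equation}
If the estimate fails, there is therefore a sequence with $k\to\infty$, $\tau$ convergent, $\|v\|_{2,-3/2}=1$ and $\|\cL v\|_{0,-7/2}\to0$. By Lemma \ref{approx} (1), the Schauder estimates for elliptic systems \cite{Mor66} hold uniformly on the balls $B(o,\varepsilon_0\varrho(o))$. So there are points $o=o(k)$ with $\varrho(o)^{3/2}|v(o)|\geq C^{-1}$. After passing to a subsequence, one of three cases occurs.

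{\it Case 1: $\varrho(o)$ is bounded.} In the coordinates $\zeta$, the endomorphisms $v$ converge to a nonzero solution of the linearized model equation that is bounded by $C(1+|\zeta|)^{-3/2}$. This contradicts Lemma \ref{kernel}.

{\it Case 2: $\varrho(o)\to\infty$ and $\varrho(o)/R\to0$.} Rescale the coordinates by $\varrho(o)$ and multiply $v$ by $\varrho(o)^{3/2}$. The connections converge to the trivial one on $\C^2\setminus\{0\}$. We obtain a nonzero harmonic matrix function bounded by $C|\zeta|^{-3/2}$. Since $3/2<2$, its singularity is removable in real dimension $4$, and it then vanishes by the maximum principle. This is a contradiction.

{\it Case 3: $\varrho(o)/R$ is bounded below.} Identify $(V_2,k^2\tau^{-1}h_2)$ isometrically with $(V_2,h_2)$ by a constant. Then the connections converge locally on $X\setminus Z$ to the direct sum connection of $h_1\oplus h_2$. The sequence $R^{3/2}v$ converges to a nonzero endomorphism $v_\infty$ of $V_1\oplus V_2$ with
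\[
\theta\wedge\cD v_\infty=0,\qquad|v_\infty|\leq C\operatorname{dist}_\theta(\cdot,Z)^{-3/2}.
\]
The operator $\theta\wedge\cD$ is a multiple of the connection Laplacian. As before the singularities are removable, so $v_\infty$ is parallel. Since $V_1,V_2$ are stable and not isomorphic, $v_\infty$ is a constant combination of $\Pi_1$ and $\Pi_2$. The two conditions defining $\mathcal B$ pass to the limit by dominated convergence, and they force $v_\infty=0$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{A'}}
Write $\cP(v)=\cP(0)+\cL v+\cR(v)$. By \eqref{curv} and $F_h=O(\varrho^{-2})$, for $v,\tilde v$ in the unit ball of $\|\cdot\|_{2,-3/2}$ we have
\begin{equation}\label{quad}
\|\cR(v)-\cR(\tilde v)\|_{0,-5}\leq C\big(\|v\|_{2,-3/2}+\|\tilde v\|_{2,-3/2}\big)\|v-\tilde v\|_{2,-3/2}.
\end{equation}
Indeed, each term of $\cR$ is at least quadratic in $v$ and contains at least two derivatives or a factor $F_h$. Lemma \ref{approx} (2) gives $\|\cP(0)\|_{0,-7/2}\leq CR^{-1/2}$. By Proposition \ref{linear} and the contraction principle, for large $k$ and every $\tau\in[\tau_-,\tau_+]$ there is a solution $(v,\lambda_0,\lambda_1)\in\mathcal B\times\R^2$ of
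\begin{equation}\label{modulo}
\cP(v)=R^{-7/2}(\lambda_0\Id+\lambda_1I),\qquad\|v\|_{2,-3/2}\leq CR^{-1/2}.
\end{equation}
For fixed $k$, all the data depend continuously on $\tau$, once the metrics $h_{k,\tau}$ are identified by positive square roots. Hence the fixed point, and in particular $\lambda_1$, is continuous in $\tau$.

Integrating the trace of \eqref{modulo} gives $\lambda_0=0$, because $P_k(E)=0$ and $\Tr I=0$. Pairing \eqref{modulo} with $I$ gives
\[
R^{-7/2}\lambda_1\int_X\Tr(I^2)\nu_k=\int_X\Tr(\cE I)+\int_X\Tr(v\,\cL I)\nu_k+\int_X\Tr(\cR(v)I)\nu_k.
\]
The last two integrands are bounded by $CR^{-1/2}\varrho^{-11/2}$ and $CR^{-1}\varrho^{-5}$, so these integrals tend to zero. By Lemma \ref{approx} (3) and \eqref{tau}, for large $k$ we have $\lambda_1<0$ at $\tau_-$ and $\lambda_1>0$ at $\tau_+$. So $\lambda_1=0$ for some $\tau$, and for this value $\cP(v)=0$.

The curvature of $D^v$ differs from $F_h$ by $O(R^{-1/2})$ in the supremum norm. Hence $F_{D^v}+\Theta_k$ is Griffiths positive, the equation is elliptic at $v$, and $v$ is smooth by elliptic regularity \cite{Mor66}. If $r=2$, Lemma \ref{pos} gives MA-positivity. \qed

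\section{The criterion in rank $2$ and examples}\label{sec:ex}
We first record how to test stability. Suppose that \eqref{seq2} holds with $\mu(M)=\mu(N)$, and that the sequence does not split. Then $E$ is Mumford semistable. A subsheaf $\cS$ with $\mu(\cS)<\mu(E)$ has $P_k(\cS)\to-\infty$. A subsheaf of rank $2$ and slope $\mu(E)$ has finite colength, so $P_k(\cS)\leq0$.

Now let $\cS$ have rank $1$ and slope $\mu(E)$. The map from the line bundle $\cS^{**}\subset E$ to $N$ is zero or an isomorphism. In the second case $Z$ would be empty and \eqref{seq2} would split. So $\cS$ is a subsheaf of finite colength in $M$, and $P_k(\cS)\leq P_k(M)$. Consequently, $E$ is asymptotically $J$-stable exactly when $\delta_k>2\ell$ for large $k$, and asymptotically $J$-semistable exactly when $\delta_k\geq2\ell$ for large $k$.

\begin{proof}[Proof of Theorem \ref{C}]
The implication (2) $\Rightarrow$ (1) is clear. Assume (1). For large $k$, the two classes in Theorem \ref{B'} are $k[\theta]+O(1)$ and $2k[\theta]+O(1)$, so they are K\"ahler. As $E$ is indecomposable, $\delta_k>\sqrt3\,\ell$ for infinitely many $k$. Since $\delta_k$ is a rational function of $k$, we get (3). No assumption on $Z$ or $[\omega]$ was used.

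Assume (3). We have $\delta_k=2k[\theta]\cdot\Delta+O(1)$ and $\mu(M)\geq\mu(N)$, so $\mu(M)=\mu(N)$. If $\ell=0$, then $E$ is sufficiently smooth with two components, and it is asymptotically $J$-stable by the discussion above. So (2) follows from \cite[Theorem 1.4 (3)]{Tak21}. If $\ell\geq1$, then $\delta\geq\sqrt3\,\ell$. By \eqref{deltak}, $\delta$ is rational when $[\omega]$ is, so the inequality is strict, and Theorem \ref{A} gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $M=\cO(3,-3)$ and $N=\cO$. The line bundle $K_X\otimes N\otimes M^{-1}=\cO(-5,1)$ has no sections. So the Cayley--Bacharach condition is vacuous, and locally free extensions exist by the Serre construction \cite[Theorem 5.1.1]{HL10}.

We may take $\chi=\omega$. Then $\eta=2\omega$ and $\mu(M)=\mu(N)=0$. A direct computation gives
\[
\varphi_k(M)=\frac{k^2-9}{2k},\qquad\varphi_k(E)=\frac{2k^2-9-\ell}{4k},\qquad\delta_k=18.
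\]
So $E$ is asymptotically $J$-semistable exactly when $\ell\leq9$. Since $10\sqrt3<18<11\sqrt3$, Theorem \ref{A} gives $J$-positive solutions for $\ell\leq10$ and all large $k$. For $\ell\geq11$, Theorem \ref{B} shows that there is no solution of any kind for large $k$.

For the family of Example \ref{families} (2), we have
\[
\chi(X,M\otimes L^k)=(k+1)^2-9,\qquad\chi(X,\cI_Z\otimes L^k)=(k+1)^2-\ell.
\]
Thus $M$ destabilizes $E$ in the sense of Gieseker when $\ell=10$. Again $\delta_k=18>10\sqrt3$, so Theorem \ref{A'} gives almost Hermitian--Einstein metrics for all large $k$.
\end{proof}

\begin{thebibliography}{MMMS00}

\bibitem[BP24]{BP24} A. N. Ballal and V. P. Pingali, {\it Positivity properties of the vector bundle Monge--Amp\`ere equation}, arXiv:2409.00321.

\bibitem[BPST75]{BPST75} A. A. Belavin, A. M. Polyakov, A. S. Schwartz and Yu. S. Tyupkin, {\it Pseudoparticle solutions of the Yang--Mills equations}, Phys. Lett. B {\bf 59} (1975), 85--87.

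\bibitem[Che00]{Che00} X. X. Chen, {\it On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), no. 12, 607--623.

\bibitem[CZ26]{CZ26} T. C. Collins and Y. Zhang, {\it The deformed vortex equations and equivariant stability conditions}, arXiv:2607.17459.

\bibitem[Del25]{Del25} R. Delloque, {\it Perturbations of a vector bundle whose curvature form solves a polynomial equation}, arXiv:2507.01534.

\bibitem[Dem93]{Dem93} J.-P. Demailly, {\it A numerical criterion for very ample line bundles}, J. Differential Geom. {\bf 37} (1993), 323--374.

\bibitem[DMS24]{DMS24} R. Dervan, J. B. McCarthy and L. M. Sektnan, {\it $Z$-critical connections and Bridgeland stability conditions}, Camb. J. Math. {\bf 12} (2024), 253--355.

\bibitem[Don85]{Don85} S. K. Donaldson, {\it Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. {\bf 50} (1985), 1--26.

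\bibitem[Don99]{Don99} S. K. Donaldson, {\it Moment maps and diffeomorphisms}, Asian J. Math. {\bf 3} (1999), 1--15.

\bibitem[Eis95]{Eis95} D. Eisenbud, {\it Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[HL10]{HL10} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[KS24]{KS24} J. Keller and C. Scarpa, {\it $Z$-critical equations for holomorphic vector bundles on K\"ahler surfaces}, arXiv:2405.03312. (Statements and numbering refer to the arXiv version.)

\bibitem[Leu97]{Leu97} N. C. Leung, {\it Einstein type metrics and stability on vector bundles}, J. Differential Geom. {\bf 45} (1997), 514--546.

\bibitem[MMMS00]{MMMS00} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, {\it Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no. 1, Paper 5.

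\bibitem[Mor66]{Mor66} C. B. Morrey, {\it Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem[Pin20]{Pin20} V. P. Pingali, {\it A vector bundle version of the Monge--Amp\`ere equation}, Adv. Math. {\bf 360} (2020), 106921.

\bibitem[Tak21]{Tak21} R. Takahashi, {\it $J$-equation on holomorphic vector bundles}, arXiv:2112.00550.

\bibitem[Tau82]{Tau82} C. H. Taubes, {\it Self-dual Yang--Mills connections on non-self-dual $4$-manifolds}, J. Differential Geom. {\bf 17} (1982), 139--170.

\bibitem[UY86]{UY86} K. Uhlenbeck and S.-T. Yau, {\it On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

\bibitem[Yau78]{Yau78} S.-T. Yau, {\it On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

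\end{document}
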